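# A short proof of the existence of spectral minimal partitions of unbounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann, Kennedy and Tavares proved that the optimal energy of a spectral partition of an unbounded domain is at most a threshold determined by the essential spectrum, and that minimizers exist strictly below this threshold. We replace their nine-step concentration-compactness argument by one inequality for a single weakly convergent sequence. Section 2 contains the whole proof. Two supplementary sections obtain open optimal cells without free boundary theory. They also show that, below the threshold, every min–max minimizer on a connected domain is an equipartition, as those authors expected.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$ be open and nonempty, and let $0\le V\in L^\infty_{\rm loc}(\Omega)$. Functions are real and extended by zero, and $\|\cdot\|$ is the $L^2$ norm. For open $\omega\subset\Omega$ put
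$$a(u)=\int|\nabla u|^2+Vu^2,\qquad H(\omega)=\{u\in H^1_0(\omega):a(u)<\infty\},$$
$$R(u)=\frac{a(u)}{\|u\|^2},\qquad \lambda(\omega)=\inf_{0\ne u\in H(\omega)}R(u),\qquad \Sigma=\sup_{r>0}\lambda(\Omega\setminus\overline{B_r}),$$
where $\lambda(\emptyset)=\infty$. The space $H=H(\Omega)$ is a Hilbert space with squared norm $a(u)+\|u\|^2$. By Persson's theorem [2], $\Sigma$ is the bottom of the essential spectrum of $-\Delta+V$. As in [1], we work with the displayed formula for $\Sigma$.

Fix $k\ge1$ and $p\in[1,\infty]$. A *$k$-partition* consists of $k$ disjoint nonempty open sets $\omega_i\subset\Omega$. A tuple $(u_1,\dots,u_k)$ of nonzero elements of $H$ is *admissible* if $u_iu_j=0$ a.e. for $i\ne j$. Define
$$L_k=\inf_{k\text{-partitions}}\big|(\lambda(\omega_i))_i\big|_p,\qquad \widetilde L_k=\inf_{\text{admissible tuples}}\big|(R(u_i))_i\big|_p,$$
and $L_0=\widetilde L_0=0$. Clearly $\widetilde L_k\le L_k<\infty$. The *threshold* is
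$$T_k=(L_{k-1}^p+\Sigma^p)^{1/p}\quad(p<\infty),\qquad T_k=\Sigma\quad(p=\infty).$$
Define $\widetilde T_k$ in the same way from $\widetilde L_{k-1}$.

### Results

**Theorem 1** (Hofmann–Kennedy–Tavares [1]).

**(a) Existence.** If $\widetilde L_k<\widetilde T_k$, then $\widetilde L_k$ is attained and positive. Every minimizing sequence with $L^2$-normalized components has a subsequence converging weakly in $H^k$ to a minimizer $u$. If $p<\infty$, all components converge strongly. If $p=\infty$, those with $R(u_i)=\widetilde L_k$ do.

**(b) Relaxation.** One always has $L_k=\widetilde L_k$, and hence $T_k=\widetilde T_k$.

**(c) Threshold.** If $p<\infty$, then
$$L_k^p\le L_{k-1}^p+\Sigma^p=\min_{0\le j<k}\big(L_j^p+(k-j)\Sigma^p\big)\le k\Sigma^p.$$
If $p=\infty$, some $k$-partition has $\max_i\lambda(\omega_i)\le\Sigma$.

Part (a) is the main existence theorem of [1] (Theorem 1.4, in the refined form of Theorem 3.1). Part (b) is the identity in its Proposition 1.7, and part (c) is its Theorem 1.3.

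**Theorem 2** (supplement). Suppose $L_k<T_k$.

**(a)** There is an optimal partition with connected cells. In every optimal partition, each $\lambda(\omega_i)$ is an isolated eigenvalue, and it is simple if $\omega_i$ is connected.

**(b)** Let $p=\infty$ and let $\Omega$ be connected. Then every minimizing tuple has $R(u_i)=L_k$ for all $i$, and every optimal partition has $\lambda(\omega_i)=L_k$ for all $i$. In particular, all components in Theorem 1(a) converge strongly.

For $p=\infty$, [1, Theorem 3.1(a)] states the criterion for strong convergence as $R(u_{i,n})\to\widetilde L_k$. For connected $\Omega$ this follows from Theorem 2(b). For disconnected $\Omega$ it is false, as the example at the end of Section 4 shows, and the criterion in Theorem 1(a) replaces it.

### Previous work and what is new

On bounded domains, quasi-open minimizers were obtained in [3]. Open minimizers and their regularity are due to [4, 5, 6, 7], and [6] treats all min–max minimizers of bounded planar domains. Infinite metric and combinatorial graphs are treated in [8, 9]. To my knowledge, the only previous proof of Theorem 1 is that of [1].

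- **Existence.** The proof in [1] splits a minimizing sequence with an expanding partition of unity. It uses two diagonal arguments, the IMS formula and a comparison of inner and outer Rayleigh quotients. It then treats nonvanishing, minimality and strong convergence separately. Here all three follow from inequality (1) below. The idea is to subtract the weak limit, in the manner of Brezis and Lieb [10]. This destroys the disjointness of supports, but the remainder is never needed as a competitor.
- **Relaxation.** In [1], part (b) is deduced from existence, the regularity theory of [7], a limit $p\to\infty$ and induction on $k$. Here it is a density argument. Part (c) then follows from the construction of [1], with test functions in place of annuli.
- **The supplement.** In [1], the open cells of Theorem 2(a) also come from [7]. We construct them directly. Theorem 2(b) is stated as an expectation after [1, Proposition 1.9], and appears to be new in this generality.

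We use the following standard facts.

- **(S1)** $C_c^\infty(\omega)$ is dense in $H(\omega)$. The maps $u\mapsto u^+$ and $u\mapsto|u|$ are continuous on $H$, and $\nabla u=0$ a.e. on $\{u=0\}$.
- **(S2)** Weak convergence in $H$ implies strong convergence in every $L^2(B_r)$ (Rellich).
- **(S3)** If $0\le u\in H\cap C(\Omega)$, then $u\in H(\{u>0\})$. Indeed, take $\phi_n\in C_c^\infty(\Omega)$ tending to $u$. The functions $(\min(u,\phi_n)-\varepsilon)^+$ have compact support in $\{u>0\}$ and approximate $u$.

## 2. Proof of Theorem 1

**Lemma 3.** Suppose $u_n\rightharpoonup u$ in $H$, $\|u_n\|=1$ and $a(u_n)\to\ell<\Sigma$. Then $u\ne0$ and $R(u)\le\ell$. If $R(u)=\ell$, then $u_n\to u$ in $H$.

*Proof.* Fix $\mu\in(\ell,\Sigma)$ and $r$ with $\lambda(\Omega\setminus\overline{B_r})\ge\mu$. Fix a smooth $\chi:\mathbb R^d\to[0,1]$ equal to $0$ on $B_{r+1}$ and to $1$ outside $B_{r+2}$. Put $w_n=u_n-u$.

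By (S2), both $(1-\chi)w_n$ and $w_n\nabla\chi$ tend to $0$ in $L^2$. Since $\chi w_n\in H(\Omega\setminus\overline{B_r})$,
$$\mu\|w_n\|^2=\mu\|\chi w_n\|^2+o(1)\le a(\chi w_n)+o(1)\le a(w_n)+o(1).$$
Weak convergence gives $\|w_n\|^2\to1-\|u\|^2$ and $a(w_n)\to\ell-a(u)$. Thus $\mu(1-\|u\|^2)\le\ell-a(u)$, that is,
$$0\le(\mu-\ell)\,(1-\|u\|^2)\le\ell\|u\|^2-a(u).\tag{1}$$
This excludes $u=0$ and gives $R(u)\le\ell$. If $R(u)=\ell$, then (1) forces $\|u\|=1$, so $a(u)=\ell$ and $w_n\to0$ in $H$. ∎

**Proof of (a).** A normalized minimizing sequence is bounded in $H^k$. Pass to a subsequence with $u_{i,n}\rightharpoonup u_i$ and $a(u_{i,n})\to\ell_i$ for each $i$. Then $|(\ell_i)_i|_p=\widetilde L_k$.

Every $\ell_i$ is less than $\Sigma$. For $p=\infty$ this is the hypothesis. For $p<\infty$, deleting the $i$th component leaves an admissible $(k-1)$-tuple, so
$$\ell_i^p+\widetilde L_{k-1}^p\le\widetilde L_k^p<\Sigma^p+\widetilde L_{k-1}^p.\tag{2}$$

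By Lemma 3, $u_i\ne0$ and $R(u_i)\le\ell_i$. By (S2), $u_iu_j=0$ for $i\ne j$. Hence $u$ is admissible and is a minimizer. Its energy is positive, because a nonzero function in $H^1(\mathbb R^d)$ has nonzero gradient.

If $p<\infty$, minimality forces $R(u_i)=\ell_i$ for all $i$. If $p=\infty$, this equality holds whenever $R(u_i)=\widetilde L_k$. Lemma 3 then gives strong convergence. ∎

**Proof of (b).** Given an admissible $u$, choose $\phi_{i,n}\in C_c^\infty(\Omega)$ tending to $u_i$ in $H$, and set
$$w_{i,n}=\Big(|\phi_{i,n}|-\sum_{j\ne i}|\phi_{j,n}|\Big)^+.$$
By (S1), $w_{i,n}\to|u_i|$ in $H$. For large $n$, the sets $\{w_{i,n}>0\}$, $1\le i\le k$, are nonempty, open, bounded and disjoint. By (S3),
$$\lambda(\{w_{i,n}>0\})\le R(w_{i,n})\to R(u_i).$$
So $L_k=\widetilde L_k$, and partitions with bounded cells suffice to compute $L_k$. ∎

**Proof of (c).** We may assume $\Sigma<\infty$.

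Let $p<\infty$. To a $(j-1)$-partition with bounded cells, add the cell $\Omega\setminus\overline{B_r}$ with $r$ large. This gives $L_j^p\le L_{j-1}^p+\Sigma^p$ for all $j\ge1$. Iterating proves the stated chain.

Let $p=\infty$. By (S1), outside any ball there are test functions with Rayleigh quotient less than $\Sigma+1/n$. So we can successively choose $\phi_n\in C_c^\infty(\Omega)$ with disjoint supports and $R(\phi_n)<\Sigma+1/n$. Take $\omega_i=\bigcup_{n\equiv i\ (\mathrm{mod}\ k)}\{\phi_n\ne0\}$. ∎

This completes the proof of the main theorem. The rest of the paper concerns Theorem 2.

## 3. Continuity of minimizers

Call an admissible tuple $u$ *efficient* if no admissible $w$ has $R(w_i)\le R(u_i)$ for all $i$ with at least one strict inequality. We always normalize an efficient tuple so that $u_i\ge0$ and $\|u_i\|=1$. Write
$$\lambda_i=R(u_i)>0,\qquad q_i(w)=a(w)-\lambda_i\|w\|^2,$$
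and let $q_i(\cdot,\cdot)$ be the associated bilinear form. Then
$$q_i(w)\ge0\ \text{ and }\ q_i(u_i,w)=0\qquad\text{if } w\in H\text{ vanishes a.e. on }\{u_i=0\}.\tag{3}$$
The inequality holds because a nonzero such $w$ can replace $u_i$. The equality follows because $q_i(u_i)=0$.

A vector $\delta\in\mathbb R^k$ is a *velocity* if there are admissible tuples $w(t)$, tending to $u$ in $H^k$ as $t\downarrow0$, with $R(w_i(t))=\lambda_i+t\delta_i+o(t)$. A *multiplier* is a vector $c\in(0,\infty)^k$ with $c\cdot\delta\ge0$ for all velocities $\delta$. For $p<\infty$, every minimizer is efficient and has the multiplier $c_i=\lambda_i^{p-1}$.

**Lemma 4.** An efficient tuple that has a multiplier is continuous in $\Omega$.

*Proof.* Put
$$v_j=\sqrt{c_j}\,u_j,\qquad \hat v_i=v_i-\sum_{j\ne i}v_j,\qquad \sigma_j=\Delta v_j-(V-\lambda_j)v_j.$$
We first prove the distributional inequalities of Conti, Terracini and Verzini [4], using their competitors:
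$$0\le\sigma_i\le\sum_{j\ne i}\sigma_j.\tag{4}$$

Fix $0\le\varphi\in C_c^\infty(\Omega)$, so that $\sigma_j(\varphi)=-q_j(v_j,\varphi)$. As $t\downarrow0$, the function $g_j=(v_j-t\varphi)^+$ tends to $v_j$ in $H$. By (3),
$$0\le q_j(g_j)=q_j(v_j-t\varphi,g_j)=-t\,q_j(\varphi,g_j)=t\sigma_j(\varphi)+o(t).\tag{5}$$
Hence $\sigma_j\ge0$.

Now fix $i$, and let $w_i=(\hat v_i+t\varphi)^+$ and $w_j=g_j$ for $j\ne i$. This tuple tends to $v$ and is admissible for small $t$. Since $w_i-\sum_{j\ne i}w_j=\hat v_i+t\varphi$, we have $\sum_ja(w_j)=a(\hat v_i+t\varphi)$. Expand the $L^2$ norms using $|((s+b)^+)^2-(s^+)^2-2s^+b|\le b^2$. This gives
$$\sum_jq_j(w_j)=2t\Big(\sum_{j\ne i}\sigma_j(\varphi)-\sigma_i(\varphi)\Big)+O(t^2).\tag{6}$$
By (5) and (6), the limit $b_j=\lim_{t\downarrow0}q_j(w_j)/t$ exists for every $j$, including $j=i$. Since $R(w_j)=\lambda_j+q_j(w_j)/\|w_j\|^2$, the tuples $(w_j/\sqrt{c_j})_j$ have velocity $(b_j/c_j)_j$. Therefore $\sum_jb_j\ge0$, which proves (4).

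It remains to deduce continuity. Since $\Delta v_j\ge-\lambda_jv_j$, the function $e^{\sqrt{\lambda_j}s}v_j(x)$ is subharmonic on $\Omega\times\mathbb R$. So $v_j$ is locally bounded. By (4), we then have locally $\Delta v_j\ge-C$ and $\Delta\hat v_i\le C$.

The ball averages of a subharmonic function converge at every point to an upper semicontinuous representative. Apply this to $v_j+C|x|^2$ and $C|x|^2-\hat v_i$, and define each $v_j$ everywhere as the limit of its averages. Then $v_j$ is upper semicontinuous and $\hat v_i$ is lower semicontinuous.

Suppose $v_j(x)>0$. Both the average and the supremum of $v_j$ on $B_r(x)$ tend to $v_j(x)$, so $\{v_j>0\}$ has density one at $x$. This can happen for at most one $j$. Hence $v_i=(\hat v_i)^+$ at every point, and $v_i$ is also lower semicontinuous. ∎

## 4. Multipliers for $p=\infty$ and proof of Theorem 2

Lemmas 5 and 6 are needed only for $p=\infty$. Lemma 5 is Almgren's frequency argument, derived from variational identities as in [11, 7]. We use Kukavica's weighted form of the frequency (see [12]).

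**Lemma 5.** Let $\Omega$ be connected and $0\ne v\in H^1(\Omega;\mathbb R^k)$. Let $f_i=W_iv_i$ with $W_i\in L^\infty_{\rm loc}(\Omega)$. Suppose that, for all $\varphi\in C_c^\infty(\Omega)$ and $X\in C_c^\infty(\Omega;\mathbb R^d)$,
$$\sum_i\int\nabla v_i\cdot\nabla(\varphi v_i)+\varphi f_iv_i=0,\tag{7}$$
$$\sum_i\int2\nabla v_i\cdot DX\,\nabla v_i-|\nabla v_i|^2\operatorname{div}X+2f_i\,X\cdot\nabla v_i=0.\tag{8}$$
Then $v\ne0$ almost everywhere.

*Proof.* Take a ball $B_{r_1}\Subset\Omega$ on which $v\not\equiv0$, and move its centre to $0$. On this ball $|f|\le M|v|$ for some $M$. For $r\le r_1$ set
$$\rho=\tfrac12(r^2-|x|^2)^+,\qquad h(r)=\int_{B_r}|v|^2,\qquad E(r)=\int\rho|\nabla v|^2,$$
and put $e=\rho f/2$ and $z=(x\cdot\nabla)v-e$. Norms and inner products in this proof are those of $L^2(B_r;\mathbb R^k)$.

By mollification we may take $\varphi=\rho$ and $X=\rho x$. In $B_r$ we have $DX=\rho I-x\otimes x$ and $\operatorname{div}X=(d+2)\rho-r^2$. Also $E'=r\int_{B_r}|\nabla v|^2$. The divergence theorem, (7) and (8) give, respectively,
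$$rh'=d\,h+2\langle v,z+e\rangle,\qquad E=\langle v,z-e\rangle,\qquad rE'=d\,E+2\langle z+e,z-e\rangle.$$
Let $(r_0,r_1]$ be the interval on which $h>0$, and put $N=E/h$ there. By Cauchy–Schwarz,
$$\tfrac r2h^2N'=h\|z\|^2-\langle v,z\rangle^2-h\|e\|^2+\langle v,e\rangle^2\ge-h\|e\|^2\ge-\tfrac1{16}M^2r^4h^2.$$
So $N$ is bounded on $(r_0,r_1]$, and $rh'/h\le d+2N+Mr^2\le C$. Integrating shows that $r_0=0$ and that $h(2r)\le Ch(r)$ for $2r\le r_1$. Consequently
$$r^2\int_{B_r}|\nabla v|^2\le E(2r)\le Ch(r).$$

Let $\theta(r)$ be the proportion of $B_r$ on which $v\ne0$, and fix a Sobolev exponent $\gamma>2$. The Hölder and Sobolev inequalities give
$$h(r)\le C\theta(r)^{1-2/\gamma}\int_{B_r}\big(|v|^2+r^2|\nabla v|^2\big)\le C\theta(r)^{1-2/\gamma}h(r).$$
Thus $\{v\ne0\}$ has positive lower density at the centre of every such ball. It follows that the support of $v$ is open, as well as closed, in $\Omega$, so it equals $\Omega$. The set $\{v=0\}$ therefore has no density point in $\Omega$, and is null. ∎

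**Lemma 6.** If $\Omega$ is connected, every efficient tuple has a multiplier $c$ such that all vectors orthogonal to $c$ are velocities.

*Proof.* For $X\in C_c^\infty(\Omega;\mathbb R^d)$ and small $|s|$, put $w^s=w\circ(\mathrm{id}+sX)$. This operation preserves admissibility.

The derivative $\partial_sR(w^s)$ exists and is jointly continuous in $s$ and $w\in H\setminus\{0\}$. For the gradient term, this follows by changing variables. For the other terms, $s\mapsto w^s$ has the jointly continuous $L^2$ derivative $X\cdot(\nabla w)\circ(\mathrm{id}+sX)$, and $V$ is bounded on $\operatorname{supp}X$. At $s=0$ and $w=u_i$, the derivative is
$$\xi_i(X)=\int2\nabla u_i\cdot DX\,\nabla u_i-|\nabla u_i|^2\operatorname{div}X+2(V-\lambda_i)u_i\,X\cdot\nabla u_i.$$
The vectors $\xi(X)$ form a linear subspace $Z\subset\mathbb R^k$. If $w(t)$ has velocity $\delta$, then $w(t)^t$ has velocity $\delta+\xi(X)$. In particular, all elements of $Z$ are velocities.

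By efficiency, no velocity lies in $(-\infty,0)^k$. Separating $Z$ from this cone gives a nonzero $c\in Z^\perp$ with all $c_i\ge0$.

*Every such $c$ is strictly positive.* Indeed, take $v=(\sqrt{c_i}\,u_i)_i$ and $W_i=V-\lambda_i$. Then (7) holds by (3), and (8) says that $c\perp Z$. By Lemma 5, $v\ne0$ a.e. But $c_i=0$ would make $v$ vanish a.e. on $\{u_i>0\}$.

Now let $b\in Z^\perp$. The vector $b-(\min_ib_i/c_i)\,c$ lies in $Z^\perp$, is nonnegative and has a zero entry, so it vanishes. Hence $Z=c^\perp$. Finally, if a velocity $\delta$ had $c\cdot\delta<0$, then $\delta+Z$ would contain a negative multiple of $c$, contradicting efficiency. ∎

**Proof of Theorem 2.** We first find a continuous efficient minimizer. For $p<\infty$, Theorem 1 and Lemma 4 provide one.

For $p=\infty$, start from any minimizer $u^0$. Minimize $\sum_iR(u_i)$ over admissible tuples satisfying
$$R(u_i)\le R(u_i^0)\quad\text{for all } i.\tag{9}$$
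Since $R(u_i^0)<\Sigma$, Lemma 3 and (S2) show that this minimum is attained. The resulting $u$ is an efficient minimizer.

Restrict each $u_i$ to one component of $\Omega$ on which it is nonzero. By (3), its Rayleigh quotient does not change. The functions living in a given component form an efficient tuple for that component. By Lemmas 6 and 4, they are continuous.

*(a)* Let $\omega_i$ be a component of the open set $\{u_i>0\}$. By (S3), $w=u_i\mathbf 1_{\omega_i}$ belongs to $H(\omega_i)$. By (3), $q_i(w)=q_i(u_i,w)=0$. Thus $\lambda(\omega_i)\le\lambda_i$, and $(\omega_i)_i$ is an optimal partition with connected cells.

In any optimal partition, $\lambda(\omega_i)<\Sigma$. This is immediate for $p=\infty$, and follows as in (2) otherwise. By Lemma 3, no normalized weakly null sequence in $H(\omega_i)$ has energy tending to $\lambda(\omega_i)$. By Weyl's criterion, $\lambda(\omega_i)$ is an isolated eigenvalue of finite multiplicity.

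Suppose $\omega_i$ is connected. If $g$ is a ground state, so is $|g|$, and Harnack's inequality shows that $g$ has a strict sign. Two ground states therefore cannot be orthogonal, and the eigenvalue is simple.

*(b)* Let $u^0$ be any minimizer, and let $u$ be efficient and satisfy (9). Suppose $\lambda_j<L_k$ for some $j$. Since $c_j>0$, Lemma 6 gives a velocity with $\delta_i=-1$ for all $i\ne j$. For small $t$, the corresponding tuple has all its Rayleigh quotients below $L_k$, which is impossible. Hence
$$L_k=R(u_i)\le R(u_i^0)\le L_k\quad\text{for all } i.$$
For an optimal partition, apply this to the ground states given by (a). ∎

We do not reprove the Lipschitz and free boundary statements of [1, Theorem 1.6]. They are obtained there by applying the regularity theory of [7] to the inequalities (4), and nothing above uses them.

**Example (connectedness is needed in Theorem 2(b)).** Let $V=0$, $k=2$ and $p=\infty$. Let $B$ be a ball with Dirichlet eigenvalues $\nu_n$ and orthonormal eigenfunctions $e_n$. Let $B'$ be a disjoint ball with $L:=\lambda(B')\in(\nu_1,\nu_2)$ and normalized ground state $g$.

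For $\Omega=B\cup B'$ we have $\Sigma=\infty$, and $\widetilde L_2=L$ by the min–max principle. So $(e_1,g)$ is a minimizer with unequal Rayleigh quotients. For $n\ge2$ put
$$s_n=\frac{L-\nu_1}{\nu_n-\nu_1},\qquad u_{1,n}=\sqrt{1-s_n}\,e_1+\sqrt{s_n}\,e_n.$$
Then $(u_{1,n},g)$ is a normalized minimizing sequence with $R(u_{1,n})=L$. Yet $u_{1,n}$ converges to $e_1$ only weakly in $H$.

## References

1. M. Hofmann, J. B. Kennedy, H. Tavares, *Spectral minimal partitions of unbounded domains*, arXiv:2510.00811.
2. A. Persson, *Bounds for the discrete part of the spectrum of a semi-bounded Schrödinger operator*, Math. Scand. 8 (1960).
3. D. Bucur, G. Buttazzo, A. Henrot, *Existence results for some optimal partition problems*, Adv. Math. Sci. Appl. 8 (1998).
4. M. Conti, S. Terracini, G. Verzini, *On a class of optimal partition problems related to the Fučík spectrum and to the monotonicity formulae*, Calc. Var. PDE 22 (2005).
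5. L. Caffarelli, F.-H. Lin, *An optimal partition problem for eigenvalues*, J. Sci. Comput. 31 (2007).
6. B. Helffer, T. Hoffmann-Ostenhof, S. Terracini, *Nodal domains and spectral minimal partitions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
7. H. Tavares, S. Terracini, *Regularity of the nodal set of segregated critical configurations under a weak reflection law*, Calc. Var. PDE 45 (2012).
8. M. Hofmann, J. B. Kennedy, A. Serio, *Spectral minimal partitions of unbounded metric graphs*, arXiv:2209.03658.
9. M. Hofmann, J. B. Kennedy, D. Mugnolo, M. Plümer, *Spectral minimal partitions of combinatorial graphs*, arXiv:2608.19962.
10. H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983).
11. M. Gromov, R. Schoen, *Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).
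12. I. Kukavica, L. Li, *Nodal set for the Schrödinger equation under a local growth condition*, arXiv:2507.19600.
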